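\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\lev}{{\rm lev}}
\begin{document}

\title[Extension levels of entanglement witnesses]
{Extension levels of entanglement witnesses constructed from permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_{n,t,\pi}$ be the entanglement witness on ${\mathbb C}^n\otimes{\mathbb C}^n$ associated with a non-identity permutation $\pi$ and a number $0<t\le n/l(\pi)$, where $l(\pi)$ is the largest cycle length of $\pi$. Qi and Hou proved that it detects a PPT state exactly when $\pi^2\ne{\rm id}$. We study the least $k$ for which it detects no state with a PPT symmetric extension to $k$ copies, that is, its level in the Doherty--Parrilo--Spedalieri hierarchy. The level is $1$ if $\pi^2={\rm id}$. If $\pi$ is an $n$-cycle with $n\ge3$, the level is finite and equals $e^{n/(2e)}$ up to factors polynomial in $n$. For every other permutation it is infinite. The same exponential rate governs the sum of squares multipliers of the cyclic arithmetic--geometric mean form. We also show that $W_{n,t,\pi}$ is atomic whenever $\pi^2\neq{\rm id}$.
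\end{abstract}

\maketitle

\section{Introduction}

Entanglement witnesses are a basic tool for showing that a bipartite state is entangled. A Hermitian matrix $W$ on ${\mathbb C}^n\otimes{\mathbb C}^n$ is an entanglement witness (EW) if it is not positive semidefinite, while the form
$$F_W(x,y)=\langle x\otimes y|W|x\otimes y\rangle$$
is nonnegative. It detects a state $\rho$ if ${\rm Tr}(W\rho)<0$. An EW is indecomposable exactly when it detects some state with positive partial transpose (PPT).

The PPT criterion is the first in a complete sequence of separability tests due to Doherty, Parrilo and Spedalieri \cite{DPS}. Let ${\rm DPS}_k$ consist of the marginals of those states on ${\rm Sym}^k({\mathbb C}^n)\otimes{\mathbb C}^n$ that stay positive when any number of the $k$ copies is transposed. These sets decrease to the set of separable states, and ${\rm DPS}_1$ is the set of PPT states. Define the {\it level} of an EW by
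$$\lev(W)=\min\{k\ge1:\ {\rm Tr}(W\rho)\ge0\ \mbox{ for all }\rho\in{\rm DPS}_k\},$$
with $\min\emptyset=\infty$. Thus $W$ is indecomposable if and only if $\lev(W)>1$. By the duality theorem of \cite{DPS} and \cite[Theorem 12(ii)]{FF},
$$\lev(W)\le k\iff \|x\|^{2k-2}F_W(x,y)\ \mbox{ is a sum of squares}.\eqno(1.1)$$
Here the squares are those of real polynomials in the real and imaginary parts of $x$ and $y$.

Let $\pi\ne{\rm id}$ be a permutation of $\{1,\dots,n\}$ with largest cycle length $l(\pi)$. For $A=(a_{ij})\in M_n({\mathbb C})$ put
$$\Phi_{n,t,\pi}(A)={\rm diag}\big((n-t)a_{ii}+t\,a_{\pi(i)\pi(i)}\big)_{i=1}^n-A,
\qquad W_{n,t,\pi}=\sum_{i,j}E_{ij}\otimes\Phi_{n,t,\pi}(E_{ij}).$$
By \cite[Proposition 6.2]{HLPQS}, $W_{n,t,\pi}$ is an EW for $0<t\le n/l(\pi)$. Its form is
$$F(x,y)=\sum_{i=1}^n\big((n-t)|x_i|^2+t|x_{\pi(i)}|^2\big)|y_i|^2-\Big|\sum_{i=1}^nx_iy_i\Big|^2.\eqno(1.2)$$
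Exchanging $x$ and $y$ replaces $\pi$ by $\pi^{-1}$, so it does not matter below which party is extended. When $\pi$ is an $n$-cycle and $t=1$, the map is Choi's map ($n=3$) or its generalization by Tanahashi and Tomiyama \cite{TT}.

Qi and Hou \cite[Theorem 2.1]{QH} showed that $\lev(W_{n,t,\pi})>1$ if and only if $\pi^2\ne{\rm id}$. Li and Wu \cite{LW} obtained the stronger property of atomicity for weighted permutation maps whose cycles all have length at least $3$. Gulati, Nechita and Park \cite{GNP} gave indecomposability criteria for wider classes of Choi-type maps. These results do not bound the level from below by more than $2$.

Concerning higher levels, Choi's witness has level $2$ \cite{DPS}. Witnesses of infinite level, whose existence was asked about in \cite{DPS}, were constructed from copositive matrices in \cite{GNP}. The hierarchy for states with diagonal unitary symmetry is studied in \cite{BL}. We know of no earlier estimate for the growth of the level along a family of Choi-type witnesses.

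In Section 2 we decide, for all $n$, $t$ and $\pi$, whether the level of $W_{n,t,\pi}$ is finite, and we find its exact exponential growth rate when it is (Theorem 2.1). The theorem of Qi and Hou is the level one case. Section 3 compares the result with two other ways of strengthening indecomposability, and Section 4 concludes.

\section{The level of $W_{n,t,\pi}$}

Our main result is the following classification.

\medskip
{\bf Theorem 2.1.} {\it Let $n\ge2$, let $\pi$ be a non-identity permutation of $\{1,\dots,n\}$, and let $0<t\le n/l(\pi)$.
\begin{enumerate}
\item If $\pi^2={\rm id}$, then $\lev(W_{n,t,\pi})=1$.
\item If $\pi$ is an $n$-cycle and $n\ge3$, then, with an absolute constant $C$,
$$\max\Big\{2,\ \frac{e^{n/(2e)}}{28n}\Big\}\le\lev(W_{n,t,\pi})\le n^C\,e^{n/(2e)}.$$
\item In all other cases $\lev(W_{n,t,\pi})=\infty$. That is, for every $k$ the witness detects a state in ${\rm DPS}_k$.
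\end{enumerate}}
\medskip

The exponent in (2) has an informal explanation. For an $n$-cycle, positivity rests on the inequality $\sum_i|x_{i+1}/x_i|^2\ge n$. A certificate of degree $k$ cannot control the ratios among coordinates much smaller than $1/k$. It must therefore collect the whole amount $n$ while the coordinates climb from size $1/k$ to size $1$. The cheapest climb uses squared ratios equal to $e$ and costs about $2e\log k$.

We need two lemmas for the lower bounds and three for the upper bound. Suppose first that $\lev(W_{n,t,\pi})\le k$. The squares in (1.1) are bihomogeneous, so restriction to real vectors gives
$$\|x\|^{2k-2}F(x,y)=\Big\|\sum_{i=1}^ny_if_i(x)\Big\|^2\qquad(x,y\in{\mathbb R}^n),\eqno(2.1)$$
where the $f_i$ are forms of degree $k$ with values in a Euclidean space. The first lemma applies the classical ``bad point'' argument of Straus and Delzell (see \cite{R2}), which passes to the terms of lowest order at a zero.

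\medskip
{\bf Lemma 2.2.} {\it Let $t>0$, and let $\pi$ have a cycle ${\mathcal C}$ of length $l\ge3$. If $l<n$, or if $k=1$, then {\rm (2.1)} is impossible.}

\medskip
{\bf Proof.} Let $x^0$ be the indicator vector of the complement of $\mathcal C$. Take real vectors $\xi,\zeta$ supported on $\mathcal C$ and $\beta\in{\mathbb R}$. Then $F(x^0+u\xi,\,\zeta+u\beta x^0)=u^2\Theta$, where
$$\Theta=\sum_{i\in\mathcal C}\big((n-t)\xi_i^2+t\xi_{\pi(i)}^2\big)\zeta_i^2+n(n-l)\beta^2-\Big(\sum_{i\in\mathcal C}\xi_i\zeta_i+(n-l)\beta\Big)^2.$$
By hypothesis, $\|x^0+u\xi\|^{2k-2}$ tends to a positive constant as $u\to0$. Setting $u=0$ in (2.1) gives $f_i(x^0)=0$ for $i\in\mathcal C$. Dividing by $u^2$ and letting $u\to0$, we obtain fixed vectors $A_{ij}$ and $B$ with
$$\Theta=\Big\|\sum_{i,j\in\mathcal C}\zeta_i\xi_jA_{ij}+\beta B\Big\|^2.\eqno(2.2)$$
Comparison of coefficients shows that $A_{ij}=0$ unless $j\in\{i,\pi(i)\}$, and that
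$$\|A_{ii}\|^2=n-t-1,\qquad\langle A_{ii},B\rangle=-(n-l),\qquad\|B\|^2=l(n-l).$$
For $i\ne j$ it gives $\langle A_{ii},A_{jj}\rangle+\langle A_{ij},A_{ji}\rangle=-1$. Since $l\ge3$, one of $A_{ij},A_{ji}$ vanishes. Hence
$$\Big\|\sum_{i\in\mathcal C}A_{ii}+B\Big\|^2=l(n-t-1)-l(l-1)-l(n-l)=-lt<0,$$
a contradiction. \hfill$\Box$
\medskip

In the next four lemmas $n\ge3$, and the indices of coordinates are read modulo $n$. We use Bernstein's inequality: a trigonometric polynomial $P$ of degree at most $k$, with values in a Euclidean space, satisfies $\max\|P'\|\le k\max\|P\|$. Inequalities of this type were applied to degree lower bounds by Stengle \cite{St}.

\medskip
{\bf Lemma 2.3.} {\it Let $f_1,\dots,f_n$ be vector-valued forms of degree $k\ge1$ on ${\mathbb R}^n$. Suppose that $\Psi=\sum_if_i/x_i$ satisfies
$$\|\Psi(x)\|^2=\|x\|^{2k-2}\Big(\sum_{i=1}^n\frac{x_{i+1}^2}{x_i^2}-n\Big).\eqno(2.3)$$
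Then $k\ge e^{n/(2e)}/(28n)$.}

\medskip
{\bf Proof.} Put
$$m=1+\lfloor(n-1)/e\rfloor,\qquad J=\{m+1,\dots,n\},\qquad \nu=n-m,\qquad K=(m-1)e-n.$$
Then $\nu\ge2$ and $K\le-1$. Let $x^0$ be the unit vector with $x^0_j=\eta e^{(j-1)/2}$ for $j\le m$, where $\eta>0$, and $x^0_j=0$ for $j\in J$. We have $(x_m^0)^2>1/2$ and
$$\eta\le e^{-(m-1)/2}\le2e^{-n/(2e)}.$$
It suffices to derive a contradiction from the assumption $k\eta<1/(14n)$.

For $\varepsilon\in\{\pm1\}^J$, let $\xi=\varepsilon/\sqrt\nu$, extended by zero outside $J$. Expand
$$\Psi(x^0+u\xi)=u^{-1}R_0+R_1+uR_2+\cdots.$$
By (2.3), its squared norm is
$$(1+u^2)^{k-1}\Big(\frac{\nu\eta^2}{u^2}+K+\nu-1+\frac{u^2}{\nu(x_m^0)^2}\Big).$$
Therefore $\|R_0\|^2=\nu\eta^2$ and
$$\|R_1\|^2+2\langle R_0,R_2\rangle=K+\nu-1+(k-1)\nu\eta^2.\eqno(2.4)$$

We first bound $R_2$. Write $c=\cos\theta$ and $s=\sin\theta$. The function
$$R(\theta)=cs\,\Psi(cx^0+s\xi)=c^{k+1}R_0+c^ksR_1+c^{k-1}s^2R_2+\cdots$$
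is a form of degree $k+1$ in $(c,s)$, and
$$\|R\|^2=\nu\eta^2c^4+(K+\nu-1)c^2s^2+\frac{s^4}{\nu(x_m^0)^2}\le n(\eta^2+s^2).$$
Thus $P=(R-c^{k+1}R_0)/s$ is a trigonometric polynomial of degree at most $k$, with $P'(0)=R_2$ and $\|P\|\le3\sqrt n$ wherever $|s|\ge\eta$. Every other $\theta$ lies within distance $2\eta$ of this set. By Bernstein's inequality, $M=\max\|P\|$ satisfies $M\le3\sqrt n+2k\eta M$. So $M\le6\sqrt n$ and $\|R_2\|\le6k\sqrt n$. Now (2.4) gives, for every $\varepsilon$,
$$\|R_1\|^2\le K+\nu-1+13nk\eta.\eqno(2.5)$$

On the other hand,
$$R_1=\sum_{j\le m}\frac{f_j(x^0)}{x_j^0}+\sum_{i,j\in J}\varepsilon_i\varepsilon_j\,\partial_jf_i(x^0).$$
The functions $1$ and $\varepsilon_i\varepsilon_j$ $(i<j)$ are orthonormal on $\{\pm1\}^J$. Hence the mean of $\|R_1\|^2$ over $\varepsilon$ is at least
$$\sum_{i=m+1}^{n-1}\big\|\partial_{i+1}f_i(x^0)+\partial_if_{i+1}(x^0)\big\|^2.\eqno(2.6)$$
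Multiplying (2.3) by $x_i^2$ and letting $x_i\to0$ shows that $\|f_i(x)\|=|x_{i+1}|$ for all unit vectors $x$ with $x_i=0$. Fix $m+1\le i\le n-1$.
\begin{itemize}
\item On the circle $cx^0+s|i+1\rangle$ we have $\|f_i\|=|s|$. So $\|\partial_{i+1}f_i(x^0)\|=1$.
\item If $i\le n-2$, then $f_{i+1}=0$ on the circle $cx^0+s|i\rangle$. So $\partial_if_{i+1}(x^0)=0$.
\item On the circle $cx^0+s|n-1\rangle$ we have $\|f_n\|=\eta|c|$. So $\|\partial_{n-1}f_n(x^0)\|\le k\eta$ by Bernstein's inequality.
\end{itemize}
Thus (2.6) is at least $\nu-2+(1-k\eta)^2\ge\nu-1-2k\eta$. Comparison with (2.5) yields
$$1\le-K\le(13n+2)k\eta\le14nk\eta<1,$$
which is absurd. \hfill$\Box$
\medskip

We turn to the tools for the upper bound. From here on $x$ ranges over the unit sphere of ${\mathbb C}^n={\mathbb R}^{2n}$. Write $f\succeq g$ if $f-g$ agrees on the sphere with a sum of squares of real polynomials. The {\it degree} of such a relation is the largest degree of the polynomials being squared. All implied constants are absolute.

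The following is a quantitative form of Reznick's theorem \cite{R1}; see \cite{FF,ZG} for related bounds, the latter obtained from analytic sums of squares. We give a proof because we need nearly linear dependence on the degree and polynomial dependence on $n$.

\medskip
{\bf Lemma 2.4.} {\it Let $f$ be a real polynomial of degree at most $N$, where $N\ge1$, with $0<\beta\le f\le1$ on the sphere. Then $f\succeq0$ in degree $O\big(nN\beta^{-1}\log(2nN/\beta)\big)$.}

\medskip
{\bf Proof.} Let $P_j$ be the Taylor polynomial of degree $j$ of $\sqrt z$ at $z=1$. Since $\sum_{i\ge1}|\binom{1/2}{i}|=1$, we have
$$|P_j(z)^2-z|\le\epsilon:=2e^{-j\beta/2}\qquad(\beta/2\le z\le1).$$
Hence $f=P_j(f-\beta/2)^2+\beta/2+r$, where $\deg r\le2jN$ and $|r|\le\epsilon$ on the sphere.

Let $Y_1,\dots,Y_\Delta$ be an orthonormal basis of the real polynomial functions of degree at most $2jN$, for the uniform probability measure on the sphere. Then $\Delta\le(2jN+1)^{2n}$, and $\sum_iY_i^2=\Delta$ by rotation invariance. Write $r=\sum_ir_iY_i$, so that $|r_i|\le\epsilon$. Then
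$$\epsilon\Delta+r=\frac14\sum_i\big[(\epsilon+r_i)(1+Y_i)^2+(\epsilon-r_i)(1-Y_i)^2\big]\succeq0.$$
Take $j=\lceil C_0n\beta^{-1}\log(2nN/\beta)\rceil$ with a large absolute constant $C_0$. Then $\epsilon\Delta\le\beta/2$, so $f\succeq0$ in degree $2jN$. \hfill$\Box$
\medskip

Next we construct a polynomial substitute for $1/d$ on $[0,n]$. Put
$$\delta=n^{-16}e^{-n/e},\qquad\tau=n^{-33},\qquad D=\big\lceil10\sqrt{n/\delta}\,\log n\big\rceil=n^{O(1)}e^{n/(2e)}.$$
With $T_D$ the Chebyshev polynomial, define polynomials of degree $O(D)$ by
$$Z(d)=\frac{T_D\big(\frac{n+\delta-2d}{n-\delta}\big)^2}{T_D\big(\frac{n+\delta}{n-\delta}\big)^2},\qquad\kappa(d)=\frac{1-Z(d)}d,\qquad E(d)=(1-d)^2Z(d),$$
$$h(d)=\frac{1-E(d)}{d}=2-d+(1-d)^2\kappa(d).$$
On $[\delta,n]$ we have $0\le Z\le4e^{-4D\sqrt{\delta/n}}\le\tau/n^2$, and so $0\le E\le\tau$. On $[0,\delta]$ the function $Z$ is convex, $Z(0)=1$ and $0\le E\le Z$. So $h\ge\kappa\ge\kappa(\delta)$ there. Consequently
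$$E(d)\ge0,\qquad\min\{h(d),\kappa(d)\}\ge\frac{1-\tau}{\max\{d,\delta\}}\qquad(0\le d\le n).\eqno(2.7)$$

Set $a_i=|x_i|^2$, $d_i=(n-1)a_i+a_{i+1}$ and $v_i=a_i-1/n$, and define
$$G=\sum_{i=1}^na_{i+1}h(d_i)-1,\qquad Q=1-\sum_ia_i^2,\qquad V=\sum_iv_i^2.$$
Since $0\le a_{i+1}h(d_i)\le d_ih(d_i)\le1$, we have $|G|\le n$. Write $\sigma_j$ for the elementary symmetric polynomials. Then $Q=2\sigma_2(a)$, so
$$p=\frac n{n-1}Q\succeq0,\qquad q=\frac n{n-1}V\succeq0,\qquad p+q=1.$$

We shall use three standard facts.
\begin{itemize}
\item A polynomial in the $a_i$ with nonnegative coefficients is $\succeq0$. In particular $d_i\succeq0$ and $n-d_i\succeq0$.
\item By the Markov--Luk\'acs theorem, a polynomial $\phi\ge0$ on $[0,n]$ is a sum of squares weighted by $1$, $d$, $n-d$ and $d(n-d)$, with each term of degree at most $\deg\phi$. Hence $\phi(d_i)\succeq0$ in degree at most $\deg\phi$.
\item The spectral gap of the $n$-cycle graph gives
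$$\sum_i(v_{i+1}-v_i)^2\ge16V/n^2\qquad\mbox{whenever }\textstyle\sum_iv_i=0.\eqno(2.8)$$
\end{itemize}

Our aim is to show $G\succeq0$. The next lemma deals with the points where $V=0$ or $Q=0$, at which $G$ vanishes.

\medskip
{\bf Lemma 2.5.} {\it The following relations hold in degree $O(D)$:
$${\rm (a)}\ \ G\succeq\frac{2V}{n^2}-n^8V^2,\qquad\qquad{\rm (b)}\ \ (1-Q)G\succeq\frac Q{4n}-2n^3Q^2.$$}

{\bf Proof.} (a) Put $w_i=d_i-1=(n-1)v_i+v_{i+1}$, so that $\sum_iw_i=0$. Then
$$G=\sum_ia_{i+1}\big(h(d_i)-1\big)=-\sum_iv_{i+1}w_i+\sum_ia_{i+1}w_i^2\kappa(d_i).$$
By (2.7), $\kappa(d)\ge(1-\tau)(2-d)$ on $[0,n]$. Therefore
$$G\succeq-\sum_iv_{i+1}w_i+(1-\tau)\sum_i\Big(\frac1n+v_{i+1}\Big)(1-w_i)w_i^2.$$
The right side is a polynomial in $v$ with terms of degrees $2$, $3$ and $4$. Its quadratic part is
$$\frac{(n-1)(n-2)}{2n}\sum_i(v_{i+1}-v_i)^2-\frac\tau n\sum_iw_i^2.$$
On the hyperplane $\sum_iv_i=0$ this is at least $(16/(3n^2)-n\tau)V\ge4V/n^2$, by (2.8) and $\sum_iw_i^2\le n^2V$. So the quadratic part is $\succeq4V/n^2$.

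The absolute values of the cubic coefficients add up to at most $2n^3$, and those of the quartic coefficients to at most $n^4$. Completing squares gives
$$\pm v_iv_jv_l\succeq-n^{-5}V-\tfrac14n^5V^2,\qquad\pm v_iv_jv_lv_r\succeq-V^2.$$
Hence $G\succeq2V/n^2-(n^8/2+n^4)V^2$, which proves (a).

(b) Fix $j$ and let $u_j=1-a_j=\sum_{i\ne j}a_i$. On $[0,n]$ we have
$$h(d)\ge2-d,\qquad h(d)\ge\frac1{2n},\qquad h(d)\ge n-\frac{n^2}2d,$$
by the definition of $h$ and (2.7). The first inequality gives $a_j(h(d_{j-1})-1)\succeq a_j(u_j-(n-1)a_{j-1})$. Therefore
$$G\succeq\sum_{i\ne j}a_ih(d_{i-1})-(n-1)a_{j-1}-u_j^2.$$
Use the third inequality for $i=j-1$ and the second for the remaining $i$. As $n\ge3$, we have $nu_j^2\succeq a_{j-1}d_{j-2}$. We obtain
$$G\succeq\frac{u_j}{2n}-n^3u_j^2.$$
Multiply by $a_j^2$ and sum over $j$. Since $Q=\sum_ja_ju_j$, we have $Q^2\succeq\sum_ja_j^2u_j^2$. Since $\sigma_1(a)=1$ and $\sigma_2^2-\sigma_1\sigma_3$ has nonnegative coefficients, we also have
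$$\sum_ja_j^2u_j=\sigma_2(a)-3\sigma_3(a)\succeq\frac Q2-\frac{3Q^2}4.$$
Now (b) follows. \hfill$\Box$
\medskip

The last lemma is where the constant $1/e$ enters the upper bound. The expansion used in its third case is taken from Ha's positivity proof \cite{Ha}; see also \cite[Section 2]{LW}.

\medskip
{\bf Lemma 2.6.} {\it $G\ge n^{-33}pq$ at every point of the sphere.}

\medskip
{\bf Proof.} If $Q\le n^{-10}$, Lemma 2.5(b) gives $G\ge Q/(8n)$. If $V\le n^{-10}$, Lemma 2.5(a) gives $G\ge V/n^2$. Both bounds suffice, so assume $Q,V\ge n^{-10}$. By (2.7),
$$G\ge(1-\tau)\Gamma-1,\qquad\Gamma=\sum_i\frac{a_{i+1}}{\max\{d_i,\delta\}}.$$
We show that $\Gamma\ge1+n^{-32}$, which implies $G\ge n^{-33}$. Put
$$b_i=\max\{a_i,\delta\},\qquad r_i=\frac{a_{i+1}}{b_i},\qquad s_i=\log\frac{b_{i+1}}{b_i},\qquad\psi(r)=\frac r{n-1+r}.$$
The $i$-th term of $\Gamma$ is at least $\psi(r_i)$, and it is also at least $a_{i+1}/n$.

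{\it Case 1: $r_i\ge n^{14}$ for some $i$.} The $i$-th term is at least $1-n^{-13}$. The other terms add up to at least $(1-a_{i+1})/n\ge Q/(2n)$. So $\Gamma\ge1+n^{-12}$.

{\it Case 2: all $r_i<n^{14}$, and some $a_i<\delta$.} Here $\min b_i=\delta$ and $\max b_i\ge1/n$. Hence the positive $s_i$ add up to at least $\log(1/(n\delta))=n/e+15\log n$. If $s_i>0$, then $r_i=e^{s_i}$ and
$$\frac{s_i}{\psi(r_i)}=(n-1)s_ie^{-s_i}+s_i\le\frac ne+14\log n.$$
It follows that
$$\Gamma\ge\frac{n/e+15\log n}{n/e+14\log n}\ge1+n^{-3}.$$

{\it Case 3: all $r_i<n^{14}$, and all $a_i\ge\delta$.} Now $r_i=e^{s_i}$ and $\sum_is_i=0$. By the arithmetic--geometric mean inequality,
$$X_j:=(n-1)^{n-j}\Big(\sigma_j(r)-\binom nj\Big)\ge0.$$
Clearing denominators, and using $n\psi(1)=1$, we find
$$\sum_i\psi(r_i)-1=\frac{\sum_{j\ge2}(j-1)X_j}{n^n+\sum_{j\ge1}X_j}\ge\frac{X_2}{n^n+X_1+X_2}.\eqno(2.9)$$
Clearly $X_1\le n^{n+14}$. Since $|s_i|\ge|a_{i+1}-a_i|$, (2.8) gives
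$$\sum_{i<j}(s_i+s_j)^2=(n-2)\sum_is_i^2\ge16n^{-12}.$$
So $(s_i+s_j)^2\ge32n^{-14}$ for some $i<j$. From $e^z-1-z\ge\min\{z^2,1\}/3$ we get
$$\sigma_2(r)-\binom n2=\sum_{i<j}\big(e^{s_i+s_j}-1-s_i-s_j\big)\ge n^{-14}.$$
Thus $X_2\ge n^{n-17}$, and (2.9) gives $\Gamma\ge1+n^{-32}$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 2.1.} Put $z_i=x_iy_i$ and $S=\sum_iz_i$.

(1) Let $\pi^2={\rm id}$, so that $t\le n/2$. Direct expansion of (1.2) gives
\begin{align*}
F={}&\sum_{j=\pi(i)>i}\Big[\Big(\frac n2-t\Big)|z_i-z_j|^2+t|\bar x_jy_i-\bar x_iy_j|^2+\frac n2\Big|z_i+z_j-\frac{2S}n\Big|^2\Big]\\
&+n\sum_{\pi(i)=i}\Big|z_i-\frac Sn\Big|^2.
\end{align*}
Hence the level is $1$ by (1.1).

(3) In this case $3\le l(\pi)<n$, and Lemma 2.2 excludes every $k$.

(2) We may assume $\pi(i)=i+1$. Note that $0<t\le1$. Lemma 2.2 excludes $k=1$. If (2.1) holds, substitute $y_i=1/x_i$. Then $F=t(\sum_ix_{i+1}^2/x_i^2-n)$, so the forms $f_i/\sqrt t$ satisfy (2.3). Lemma 2.3 gives the lower bound.

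The form $F$ is affine in $t$, and for $t=0$ it equals $\sum_{i<j}|z_i-z_j|^2$. So it is enough to prove the upper bound for $t=1$. Using $dh(d)+E(d)=1$, one checks that
\begin{align*}
&h(d_i)|d_iy_i-\bar x_iS|^2+E(d_i)\Big(a_{i+1}|y_i|^2+(n-1)\Big|z_i-\frac S{n-1}\Big|^2\Big)\\
&\qquad=d_i|y_i|^2-2\,{\rm Re}(z_i\bar S)+\frac{1-a_{i+1}h(d_i)}{n-1}|S|^2.
\end{align*}
The right sides add up to $F-G|S|^2/(n-1)$. By (2.7), $h(d_i)\succeq0$ and $E(d_i)\succeq0$. Hence
$$F-\frac{G|S|^2}{n-1}\ \mbox{ is a sum of squares for }\|x\|=1,\eqno(2.10)$$
and the polynomials squared are real-linear in $y$ and of degree $O(D)$ in $x$.

We now prove $G\succeq0$. Lemma 2.5 says that $G\succeq pL_1$ and $G\succeq qL_2$, where
$$L_1=\frac{n-1}n\Big(\frac1{4n}-2n^3Q+G\Big),\qquad L_2=\frac{n-1}n\Big(\frac2{n^2}-n^8V\Big).$$
Put $\gamma=n^{-33}$. As $0\le G\le n$ by Lemma 2.6, on the sphere we have
$$\gamma-n^8p\le L_1\le2n,\qquad\gamma-n^8q\le L_2\le2n.$$
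Let $m=n^{43}$ and $\Lambda=(1-p^m-q^m)/(pq)$. Since $q=1-p$, this is a polynomial in $p$, and $0\le\Lambda\le2m$ on the sphere. Then
$$G=q^mG+p^mG+pq\Lambda G\succeq pqH,\qquad H=q^{m-1}L_1+p^{m-1}L_2+\Lambda G.$$
By Lemma 2.6, $\Lambda G\ge\gamma(1-p^m-q^m)$. Also $s(1-s)^{m-1}\le1/m$ on $[0,1]$. Therefore
$$H\ge\gamma-n^8(pq^{m-1}+qp^{m-1})\ge\gamma-\frac{2n^8}m\ge\frac\gamma2.$$
Moreover $H\le3n^{44}$, $\deg H=O(D+m)$ and $\log D=O(n)$. Lemma 2.4, applied to $H/(3n^{44})$, gives $H\succeq0$ in degree $n^{O(1)}D$. So $G\succeq0$ in degree $n^{O(1)}D$.

By (2.10), $F=\sum_\alpha g_\alpha^2$ for $\|x\|=1$, where each $g_\alpha$ is real-linear in $y$ and has degree at most $N=n^{O(1)}e^{n/(2e)}$ in $x$. As $F$ is even in $x$, we may replace each $g_\alpha^2$ by the sum of the squares of the even and odd parts of $g_\alpha$. Each part agrees on the sphere with a form of degree $N$ or $N-1$ in $x$. Multiply the squares of the latter forms by $\|x\|^2$. By homogeneity, $\|x\|^{2N-2}F$ is then a sum of squares, and (1.1) gives $\lev(W_{n,1,\pi})\le N$. \hfill$\Box$
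\medskip

We illustrate the two kinds of indecomposable witnesses.

\medskip
{\bf Example 2.7.} Let $n=4$, $\pi=(1\,2\,3)(4)$ and $0<t\le4/3$. In \cite[Example 2.3]{QH} this witness is shown to detect a PPT state. By Theorem 2.1(3), it detects states in ${\rm DPS}_k$ for every $k$. Choi's witness, which corresponds to the same cycle without the fixed point, has level $2$.

\medskip
{\bf Example 2.8.} Let $\pi$ be an $n$-cycle and $t=1$. All entries of the witness lie in $\{-1,0,1,n-2\}$, and its level is finite. For $n=100$ the level exceeds $3\cdot10^4$. Large multiplier degrees can be forced by rescaling the variables of a fixed form by extreme factors \cite{R3}. Here they occur with small integer coefficients.
\medskip

The proof also gives a result on real forms. Let
$$A_n(x)=x_1^2\cdots x_n^2\Big(\frac{x_2^2}{x_1^2}+\frac{x_3^2}{x_2^2}+\cdots+\frac{x_1^2}{x_n^2}-n\Big).$$
This is a nonnegative form of degree $2n$, and $A_3$ is the Choi--Lam sextic (see \cite{R2}).

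\medskip
{\bf Corollary 2.9.} {\it For $n\ge3$ there is an integer $r\ge0$ such that $(x_1^2+\cdots+x_n^2)^rA_n$ is a sum of squares. The least such $r$ satisfies
$$\frac{e^{n/(2e)}}{28n}\le r+1\le n^Ce^{n/(2e)}.$$}

{\bf Proof.} For existence and the upper bound, substitute $y_i=\prod_{j\ne i}x_j$ in (2.1) with $t=1$ and $\pi(i)=i+1$.

For the lower bound, suppose $\|x\|^{2r}A_n=\|g\|^2$ for a vector-valued form $g$. In each monomial on the left, the exponents of any two variables add up to at least $2$. Twice the Newton polytope of $g$ lies in that of $\|g\|^2$, so each monomial of $g$ omits at most one variable. Hence $g/(x_1\cdots x_n)=\sum_if_i/x_i$ with forms $f_i$ of degree $r+1$, and Lemma 2.3 applies. \hfill$\Box$

\section{Comparison with other strengthenings of indecomposability}

A positive map is {\it atomic} if it is not the sum of a $2$-positive map and a $2$-copositive map \cite{TT}. For the maps $\Phi_{n,t,\pi}$, the restriction on short cycles in \cite{LW} can be removed. Atomicity therefore does not separate cases (2) and (3) of Theorem 2.1.

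\medskip
{\bf Proposition 3.1.} {\it For $0<t\le n/l(\pi)$, the map $\Phi_{n,t,\pi}$ is atomic if and only if $\pi^2\ne{\rm id}$.}

\medskip
{\bf Proof.} If $\pi^2={\rm id}$, the map is decomposable and hence not atomic.

Conversely, suppose that it is not atomic. Then $W=W_{n,t,\pi}$ equals $W_1+W_2^{T_2}$, where $T_2$ is the partial transpose on the second factor and $W_1,W_2$ are nonnegative on vectors of Schmidt rank at most $2$. If the quadratic form of such a matrix vanishes at a product vector, then that vector lies in its kernel. This is seen by perturbing it with small multiples of arbitrary product vectors.

If all $|x_i|=1$, then $F(x,\bar x)=0$. Hence $W_1(x\otimes\bar x)=0$ and $W_2(x\otimes x)=0$. Taking Fourier coefficients in $x$ gives $W_1|ij\rangle=0$ and $W_2(|ij\rangle+|ji\rangle)=0$ for $i\ne j$. Thus
$$\langle ij|W|ij\rangle=\langle ij|W_2|ij\rangle=\langle ji|W_2|ji\rangle=\langle ji|W|ji\rangle.$$
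The first of these numbers is $t$ if $i=\pi(j)$ and is $0$ otherwise. So $i=\pi(j)$ implies $j=\pi(i)$, that is, $\pi^2={\rm id}$. \hfill$\Box$
\medskip

One can also extend both parties, which on the dual side allows multipliers $\|x\|^{2r}\|y\|^{2s}$. For most cycle types even these do not suffice.

\medskip
{\bf Proposition 3.2.} {\it Let $0<t\le n/l(\pi)$ and $\pi^2\ne{\rm id}$. Suppose that $\pi$ has at least three cycles, counting fixed points. If a real polynomial $\mu(x,y)$ is positive whenever $x\ne0$ and $y\ne0$, then $\mu F$ is not a sum of squares.}

\medskip
{\bf Proof.} Let $\mathcal C$ be a cycle of length at least $3$. Split its complement into two nonempty invariant sets, with indicator vectors $x^0$ and $y^0$. In the notation of Lemma 2.2,
$$F(x^0+u\xi+uv\beta y^0,\ y^0+v\zeta+uv\beta x^0)=u^2v^2\Theta.$$
If $\mu F=\|g\|^2$, then after this substitution $g$ is divisible by $uv$. Its coefficient of $uv$ is the sum of a term bilinear in $(\xi,\zeta)$ and a term linear in $\beta$. Since $\mu(x^0,y^0)>0$, we obtain a representation (2.2). This was shown to be impossible. \hfill$\Box$

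\section{Conclusion}

The cycle type of $\pi$ determines how far into the Doherty--Parrilo--Spedalieri hierarchy the witness $W_{n,t,\pi}$ detects entanglement. Involutions give level $1$. Cycles of full length $n\ge3$ give a finite level with
$$\log\lev(W_{n,t,\pi})=\frac n{2e}+O(\log n),$$
uniformly in $0<t\le1$. All other permutations give witnesses that detect states at every level. We have not determined the polynomial factor in the cyclic case, nor the least levels for extensions of both parties when $\pi$ has one or two cycles.

\end{document}
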